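\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts,enumitem}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cT{\mathcal T}
\def\M{\mathfrak M}
\def\I{\mathfrak i}
\def\ov#1{\overline{#1}}
\def\dbar{\bar\partial}
\def\lra{\longrightarrow}
\def\Res{\operatorname{Res}}
\def\done{\hfill$\Box$}

\begin{document}

\title{A Short Proof of the Sharp Compactness Theorem\\
for Genus-One Pseudo-Holomorphic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Zinger's sharp compactness theorem states that the main component of the moduli space of
genus-one stable maps into a compact symplectic manifold is compact, even when the almost
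complex structure varies in a $C^1$-continuous family. We give a proof that uses no gluing,
no obstruction bundles, and no estimates on necks. It rests on one inequality: on a flat
torus, cylinder, or plane, the residue theorem holds for the nonlinear operator $\dbar_J$
up to an error quadratic in the $L^{4/3}$-norm of $\dbar_Jf$. The constant does not depend
on the surface, so sequences with smooth and with nodal domains are treated together.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

Let $(X,\omega)$ be a compact symplectic manifold of dimension $2n$ and $J$ an almost
complex structure tamed by $\omega$. The moduli space $\ov\M_{1,k}(X,A;J)$ of stable
genus-one $J$-holomorphic maps of class $A$ with $k$ marked points is compact, but its
elements need not be limits of maps from smooth tori. If such a limit contracts the
genus-one part of its domain, the branches leaving the contracted part have linearly
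dependent derivatives. Zinger~\cite{Z2} proved that this condition cuts out a compact
subspace $\ov\M^0_{1,k}(X,A;J)$. For sufficiently regular $J$, he also showed that this
subspace is the closure of the space of maps with smooth domains, whence the word
``sharp''. Its compactness underlies the reduced genus-one Gromov-Witten invariants
of~\cite{Z3}.

For projective targets, the condition on limits is due to Vakil \cite[Lemma~5.9]{Va};
versions for tori with a fixed complex structure appear in the work of
Pandharipande~\cite{P} and Ionel~\cite{Io}. Rezaee and Swaminathan~\cite{RS} derive a
generalization to all genera from an obstruction to prescribing residues.

Without integrability, the known arguments are much longer. The proof in~\cite{Z2} adapts
the gluing construction of~\cite{Z1}, expands derivatives of glued rational curves in power
series, and estimates the obstruction in a two-step gluing construction. Three kinds of
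sequences are handled separately, and the details for a varying $J$ are given in
\cite[Section~5]{Z3}. Niu~\cite{N} extends this approach to genus two. Doan and
Walpuski~\cite{DW} and Ekholm and Shende~\cite{ES} allow any genus. The former use gluing;
the latter use Fourier expansions on necks, a similarity principle, and the
Riemann-Hurwitz formula. Their theorems constrain a contracted subcurve only if it meets
the rest of the domain in at most two points, and so do not give the compactness of
$\ov\M^0_{1,k}(X,A;J)$.

In this paper we prove the full compactness theorem from Gromov's theorem and three
classical facts of analysis in the plane, stated in Subsection~\ref{facts_subs}.
The idea of pairing the Cauchy-Riemann equation with the holomorphic differential of the
domain is not new; it is behind the obstruction computations of \cite{Io,Z2,DW} and the
residue argument of~\cite{RS}. The new ingredient is Proposition~\ref{res_prp}, which
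bounds the error in this pairing directly.

\subsection{Compactness Theorem}

A nodal curve $\cC$ of arithmetic genus one contains a unique {\tt principal subcurve}
$\cC_P$, which is a smooth torus or a cycle of one or more spheres. The other components,
the {\tt bubbles}, form trees of spheres attached to $\cC_P$. The {\tt attaching node} of
a bubble $\cC_i$ is the node on $\cC_i$ that separates it from $\cC_P$. Choose a
holomorphic coordinate $z$ on $\cC_i$ which places this node at $\infty$.
If $u\colon\cC\lra X$ is $J$-holomorphic, let
$$\cD_i(\cC,u)=\frac{d}{ds}\,u|_{\cC_i}(1/s)\Big|_{s=0},\qquad s\in\R.$$
Replacing $z$ by $cz+c'$ multiplies this tangent vector by $c\in\C^*$.

If $u|_{\cC_P}$ is constant, let $\cC^0$ be the largest connected subcurve which contains
$\cC_P$ and on which $u$ is constant. Let $\chi(\cC,u)$ index the bubbles that meet
$\cC^0$ without being contained in it; these are the {\tt first-level effective} bubbles
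of~\cite{Z2}. The vectors $\cD_i(\cC,u)$ with $i\in\chi(\cC,u)$ all lie in the complex
vector space $(T_{u(\cC_P)}X,J)$.

\begin{dfn}[{\cite[Definition 1.1]{Z2}}]
\label{main_dfn}
Let $A\neq0$. An element $[\cC,u]$ of $\ov\M_{1,k}(X,A;J)$ lies in the
{\tt main component} $\ov\M^0_{1,k}(X,A;J)$ if either
\begin{enumerate}[label=(\alph*)]
\item $u$ is nonconstant on $\cC_P$, or
\item $u$ is constant on $\cC_P$ and the family
$\big(\cD_i(\cC,u)\big)_{i\in\chi(\cC,u)}$ is linearly dependent over $\C$.
\end{enumerate}
\end{dfn}

\begin{thm}[{\cite[Theorem 1.2]{Z2}}]
\label{comp_thm}
Let $(X,\omega)$ be a compact symplectic manifold, $A\in H_2(X;\Z)-\{0\}$, and $k\ge0$.
For every $C^1$-continuous family $\underline J=(J_t)_{t\in[0,1]}$ of $\omega$-tame almost
complex structures on $X$, the space
$$\ov\M^0_{1,k}(X,A;\underline J)=
\big\{(t,b)\colon t\in[0,1],~b\in\ov\M^0_{1,k}(X,A;J_t)\big\}$$
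is compact.
\end{thm}

No transversality or genericity is assumed. The paper~\cite{Z2} also describes the local
structure of the main component for regular $J$; we do not treat those results here.

\subsection{Outline of the Proof}

Suppose maps $u_r$ from smooth tori $\C/\Lambda_r$, with flat coordinate $\zeta$, converge
to a map $u$ that sends $\cC_P$ to a point $q$. The $i$th first-level effective bubble
forms at some scale $\lambda_{r,i}\in\C^*$, in the sense that
$d\zeta\approx\lambda_{r,i}\,dz$ on it. If $J$ is integrable, we can read $u_r$ in a
holomorphic chart at $q$ away from these bubbles. The integrals of $u_r\,d\zeta$ around the
bubbles then add up to zero, and the $i$th of them is close to
$2\pi\I\lambda_{r,i}\cD_i(\cC,u)$. Dividing by $\max_i|\lambda_{r,i}|$ gives a linear
relation in the limit.

For a general $J$ there is an error term, which has to be small compared with
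$\max_i|\lambda_{r,i}|$. We cut $u_r$ off on the annulus $R\le|z|\le2R$ of each bubble.
This gives a map $f_r$ from the whole torus into a chart, which is pseudo-holomorphic
outside these annuli. Proposition~\ref{res_prp} bounds the error by a multiple of
$\|\dbar_Jf_r\|_{4/3}^2$. This quantity involves only the annuli, where the maps converge,
and is at most of order $R^{-1}\max_i|\lambda_{r,i}|$. It remains to let $r\lra\infty$ and
then $R\lra\infty$. For the other sequences in the main component, the torus is replaced
by several cylinders or several planes, and the computation is the same.

\section{Preliminaries}

\subsection{Notation: Convergence of Stable Maps}

All almost complex structures are of class at least $C^1$. Pseudo-holomorphic maps are
then of class $C^1$ on the normalization of the domain; see \cite[Appendix~B]{McSa}.

Fix an oriented two-torus $\Sigma$. A {\tt parametrization} of a nodal genus-one curve
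$(\cC,j)$ is a continuous surjection $\sigma\colon\Sigma\lra\cC$ which contracts one
embedded circle to each node and is an orientation-preserving diffeomorphism over the
smooth part of $\cC$.

By Gromov's compactness theorem, the space of all pairs $(t,b)$ with
$b\in\ov\M_{1,k}(X,A;J_t)$ is compact. A subset is closed if it contains the limits of its
convergent sequences. If $[\cC_r,u_r]$ converges to $[\cC,u]$, there are parametrizations
$\sigma_r$ of $(\cC_r,j_r)$ and $\sigma$ of $(\cC,j)$ with the following properties:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $u_r\circ\sigma_r\lra u\circ\sigma$ uniformly on $\Sigma$;
\item\label{G2} a compact set $K\subset\Sigma$ which misses the circles contracted by
$\sigma$ also misses those contracted by $\sigma_r$ for large $r$, and on $K$
$$\sigma_r^*j_r\lra\sigma^*j~~\hbox{in }C^\infty,\qquad
u_r\circ\sigma_r\lra u\circ\sigma~~\hbox{in }L^p_1~\hbox{ for all }p<\infty.$$
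\end{enumerate}
See Definition~1.6, Theorem~1.1, and the remarks after that theorem in~\cite{IS}.
We need nothing else about the topology. In particular, the marked points play no role.

\subsection{Notation: Flat Surfaces and Residues}

By a {\tt flat surface} we mean a quotient $T=\C/\Lambda$ of one of three types:
\begin{itemize}
\item the plane, with $\Lambda=0$ and one {\tt puncture} $\infty$;
\item the cylinder, with $\Lambda=\I\Z$ and two punctures $\pm\infty$;
\item a torus, with $\Lambda=\I\Z+\tau\Z$, $\operatorname{Re}\tau\ge1/2$, and no punctures.
\end{itemize}
Every smooth genus-one curve is of the third type: rescale its lattice so that $\I$ is a
shortest nonzero vector. Filling in the punctures gives a compact Riemann surface $\ov T$.
We write $\zeta=x+\I y$ for the coordinate on $T$. Integrals and the $L^p$-norms
$\|\cdot\|_p$ refer to the Euclidean metrics on $T$ and $\C^n$.

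Let $J$ be an almost complex structure on an open ball $B\subset\C^n$. For a map $f$ from
a region in $T$ to $B$, we set
$$\dbar f=f_x+\I f_y,\qquad \dbar_Jf=f_x+J(f)f_y.$$
For a tangent vector $\xi$ at $v\in B$ and $a,b\in\R$, let
$(a+\I b)\cdot_J\xi=a\xi+bJ(v)\xi$. If $F(w)=f(\zeta_0+\lambda w)$, the chain rule gives
\begin{equation}\label{chain_e}
(\dbar_JF)(w)=\bar\lambda\cdot_J(\dbar_Jf)(\zeta_0+\lambda w).
\end{equation}

Suppose $f\colon\ov T\lra B$ is of class $C^1$. On the cylinder, $|df|$ decays
exponentially. On the plane, $|df|=O(|\zeta|^{-2})$ and $|f-f(\infty)|=O(|\zeta|^{-1})$.
Thus $df\in L^{4/3}(T)$ in all cases. If $T$ is the plane and $f$ is $J$-holomorphic
near~$\infty$, then
\begin{equation}\label{taylor_e}
f(\zeta)=f(\infty)+\zeta^{-1}\cdot_J\cD f+o(|\zeta|^{-1}),
\qquad\hbox{where}\quad \cD f=\frac{d}{ds}f(1/s)\Big|_{s=0}\in T_{f(\infty)}B.
\end{equation}
For $f$ which is $J$-holomorphic near the punctures, we define the {\tt residue} by
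$$\Res_Tf=\begin{cases}
0,&\hbox{if $T$ is a torus};\\
f(+\infty)-f(-\infty),&\hbox{if $T$ is the cylinder};\\
2\pi\,\cD f,&\hbox{if $T$ is the plane}.
\end{cases}$$

\subsection{Three Classical Facts}
\label{facts_subs}

\begin{enumerate}[label=(F\arabic*)]
\item\label{CZ} {\it The Calder\'on-Zygmund inequality} \cite[Appendix~B]{McSa}.
There is $C=C(n)$ such that $\|dg\|_{4/3}\le C\|\dbar g\|_{4/3}$ for every compactly
supported $C^1$-map $g\colon\C\lra\C^n$.

\item\label{SP} {\it The Sobolev-Poincar\'e inequality} \cite[Chapter~7]{GT}.
There is $C=C(n)$ such that
$$\|g-g_Q\|_{L^4(Q)}\le C\|dg\|_{L^{4/3}(Q)}$$
for every rectangle $Q\subset\C$ with ratio of sides in $[1/2,2]$ and every $C^1$-map
$g\colon Q\lra\C^n$, where $g_Q$ is the mean of $g$. The size of $Q$ is irrelevant, as the
two sides scale in the same way.

\item\label{QC} {\it Compactness of normalized univalent maps.}
Let $\Omega\subset\C$ be a connected open set containing $0$ and $1$. Let $j_r$ be complex
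structures on $\Omega$ converging to the standard one uniformly with all derivatives.
If $h_r\colon(\Omega,j_r)\lra\C$ are injective holomorphic maps fixing $0$ and $1$,
a subsequence converges in $C^1$ on compact sets to an injective holomorphic function.
\end{enumerate}
In~\ref{QC}, the maps $h_r$ are quasiconformal with dilatations tending to $1$. Locally
uniform convergence is thus the compactness theorem for quasiconformal maps
\cite[Section~II.5]{LV}, and interior elliptic estimates improve it to $C^1$-convergence.

\section{An Approximate Residue Theorem}

\subsection{The Main Estimate}

\begin{prp}
\label{res_prp}
There exist $\epsilon\in(0,1)$ and $C>0$, depending only on $n$, with the following
property. Let $J$ be an almost complex structure on a ball $B\subset\C^n$ such that
\begin{equation}\label{J_e}
|J(v)-\I|\le\epsilon,\qquad |J(v)-J(v')|\le L|v-v'|\qquad\forall~v,v'\in B.
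\end{equation}
If $T$ is a flat surface and $f\colon\ov T\lra B$ is a $C^1$-map which is $J$-holomorphic
near the punctures, then
$$\bigg|\int_T\dbar_Jf-\Res_Tf\bigg|\le CL\,\|\dbar_Jf\|_{4/3}^2.$$
\end{prp}

We compare $J(f)$ with $J(\hat f)$ for a map $\hat f\colon T\lra B$ which is independent
of~$y$. On the plane, let $\hat f$ be the constant $f(\infty)$. On the cylinder or a torus,
let $\hat f$ be the average over the vertical circles:
$$\hat f(\zeta)=\int_0^1f(\zeta+\I s)\,ds.$$

\begin{lmm}
\label{unif_lmm}
There is $C_0\ge1$, depending only on $n$, such that
$$\|df\|_{4/3}\le C_0\|\dbar f\|_{4/3}\qquad\hbox{and}\qquad
\|f-\hat f\|_4\le C_0\|df\|_{4/3}$$
for every flat surface $T$ and every $C^1$-map $f\colon\ov T\lra\C^n$.
\end{lmm}

This lemma is proved in the next subsection.

{\it Proof of Proposition~\ref{res_prp}:}
Take $\epsilon=1/(2C_0)$. We have $|\dbar f|\le|\dbar_Jf|+\epsilon|df|$ and
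$\|df\|_{4/3}<\infty$. The first inequality of Lemma~\ref{unif_lmm} thus gives
$\|df\|_{4/3}\le2C_0\|\dbar_Jf\|_{4/3}$. Write
\begin{equation}\label{split_e}
\dbar_Jf=\big(f_x+J(\hat f)f_y\big)+\big(J(f)-J(\hat f)\big)f_y.
\end{equation}
By H\"older's inequality and the second inequality of Lemma~\ref{unif_lmm},
$$\int_T\big|\big(J(f)-J(\hat f)\big)f_y\big|
\le L\|f-\hat f\|_4\|df\|_{4/3}\le 4C_0^3L\,\|\dbar_Jf\|_{4/3}^2.$$
It remains to see that the first summand in~\eqref{split_e} has integral $\Res_Tf$.
On the cylinder or a torus, $J(\hat f)$ is constant on each vertical circle, so
$J(\hat f)f_y$ has integral zero, while $f_x$ has integral $\Res_Tf$. On the plane,
$J(\hat f)$ is the constant $J(f(\infty))$. By the divergence theorem,
\begin{equation}\label{div_e}
\int_{|\zeta|\le\rho}\big(f_x+J(\hat f)f_y\big)
=\int_0^{2\pi}\rho e^{\I\theta}\cdot_J\big(f(\rho e^{\I\theta})-f(\infty)\big)\,d\theta,
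\end{equation}
with $\cdot_J$ taken at $f(\infty)$. By~\eqref{taylor_e}, this tends to $2\pi\cD f$ as
$\rho\lra\infty$.\done

\subsection{Proof of Lemma~\ref{unif_lmm}}

(1) The first inequality follows from~\ref{CZ} by the standard transference argument;
compare~\cite{dL}. Let $m$ be the rank of $\Lambda$ and view $f$ as a $\Lambda$-periodic
map on $\C$. If $m=0$, subtract a constant so that $f(\infty)=0$. Let $Q_N=[-N,N]^2$.
Multiply $f$ by a cutoff function which equals $1$ on $Q_N$, is supported in $Q_{2N}$,
and has gradient at most $2/N$. By~\ref{CZ},
$$\int_{Q_N}|df|^{4/3}\le C\int_{Q_{2N}}|\dbar f|^{4/3}
+CN^{-4/3}\int_{Q_{2N}-Q_N}|f|^{4/3},$$
with $C=C(n)$. The last term is $O(N^{2/3})$ if $m\ge1$ and $O(N^{-2/3})$ if $m=0$, so it
is $o(N^m)$. There is $c_T>0$ such that $N^{-m}\int_{Q_N}g\lra c_T\int_Tg$ for every
integrable $g\ge0$ on~$T$. Dividing by $c_TN^m$ and letting $N\lra\infty$, we obtain
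$$\int_T|df|^{4/3}\le2^mC\int_T|\dbar f|^{4/3}.$$

(2) On the plane, the mean of $f$ over $Q_N$ tends to $f(\infty)$, and the second
inequality follows from~\ref{SP} and Fatou's lemma. Otherwise, cut $T$ along vertical
circles into annuli $Q$ with widths in $[1/2,1]$. By Jensen's inequality,
$\|\hat f-f_Q\|_{L^4(Q)}\le\|f-f_Q\|_{L^4(Q)}$. Applying~\ref{SP} to each $Q$, slit open
into a rectangle, we find that
$$\int_T|f-\hat f|^4\le(2C)^4\sum_Q\bigg(\int_Q|df|^{4/3}\bigg)^{3}
\le(2C)^4\bigg(\int_T|df|^{4/3}\bigg)^{3}.$$
This is the second inequality.\done

\section{Completion of Proof of Theorem~\ref{comp_thm}}

\subsection{Summary and Setup}

Let $J_r\lra J$ be a $C^1$-convergent sequence in the family $\underline J$. Suppose that
$[\cC_r,u_r]\in\ov\M^0_{1,k}(X,A;J_r)$ converges to $[\cC,u]\in\ov\M_{1,k}(X,A;J)$ and that
$u(\cC_P)$ is a point~$q$. Put $\chi=\chi(\cC,u)$ and $\cD_i=\cD_i(\cC,u)$. Since
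$A\neq0$, the set $\chi$ is nonempty. By Gromov's theorem, it suffices to show that the
vectors $\cD_i$ with $i\in\chi$ are linearly dependent. Below, the meaning of ``$r$ large''
may depend on a previously chosen radius $R$ or compact set.

{\it The chart.}
Identify a neighborhood of $q$ with a ball $B\subset\C^n$ centered at $q=0$ so that
$J(0)=\I$. If $B$ is small enough, $J$ and all $J_r$ with $r$ large satisfy~\eqref{J_e}
with the same~$L$.

{\it The flat surfaces.}
We choose a set $\cT_r$ of irreducible components of $\cC_r$ and identify the
normalization of each with $\ov T$ for a flat surface $T$; we then also write $T\in\cT_r$.
The choice depends on which case of Definition~\ref{main_dfn} holds for $[\cC_r,u_r]$.
\begin{enumerate}[label=(\alph*)]
\item Let $\cT_r$ consist of the components of the principal subcurve $\cC_{r,P}$.
If $\cC_{r,P}$ is smooth, it is a torus. Otherwise, removing its singular points leaves a
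cycle of cylinders. We choose their coordinates so that the puncture $+\infty$ of each is
joined to the puncture $-\infty$ of the next.
\item Choose a nontrivial relation $\sum_la_l\cdot_{J_r}\cD_l(\cC_r,u_r)=0$, where
$l\in\chi(\cC_r,u_r)$. Let $\cT_r$ consist of the bubbles with $a_l\neq0$. We make each of
them a plane, punctured at its attaching node, using the coordinate $\zeta=a_lz$. Thus,
\begin{equation}\label{rel_e}
\sum_{T\in\cT_r}\cD(u_r|_T)=0.
\end{equation}
\end{enumerate}

{\it The disks.}
For $i\in\chi$, choose the coordinate $z$ on $\cC_i$ so that all nodes other than $\infty$
lie in $\{0<|z|<1\}$. Let $\cC_i^*\subset\C$ be the complement of the nodes. We also view
$\cC_i^*$ as a subset of $\Sigma$ via~$\sigma$. For $R\ge1$, let $\Delta_i(R)\subset\Sigma$
be the preimage under $\sigma$ of the union of $\{|z|\le R\}\subset\cC_i$ with the trees
of spheres attached to it. The sets $\Delta_i(R)$, $i\in\chi$, are disjoint closed disks.

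Let $\Sigma(R)$ be the complement of the interiors of these disks. Its image in $\cC$ is
the union of $\cC^0$ and the sets $\{|z|\ge R\}\subset\cC_i$. By continuity of $u$
and~\ref{G1}, there is $R_0\ge1$ such that
\begin{equation}\label{inB_e}
u_r\big(\sigma_r(\Sigma(R_0))\big)\subset B\qquad\hbox{for $r$ large}.
\end{equation}
For $r$ large, let $\cC_{r,i}$ be the irreducible component of $\cC_r$ that contains
$\sigma_r(\partial\Delta_i(1))$; different $i$ may give the same component. Since $\cC_i^*$
is connected, \ref{G2} implies that $\sigma_r$ maps any given compact subset of $\cC_i^*$
into $\cC_{r,i}$ for $r$ large. By~\ref{G1}, $u_r$ is nonconstant on $\cC_{r,i}$ for $r$
large.

\begin{lmm}
\label{top_lmm}
Let $i\in\chi$ and $R\ge1$. For $r$ large, the following hold.
\begin{enumerate}[label=(\arabic*)]
\item The set $\Delta_{r,i}(R)\equiv\cC_{r,i}\cap\sigma_r(\Delta_i(R))$ is an embedded
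closed disk bounded by $\sigma_r(\partial\Delta_i(R))$. If $\cC_{r,i}\in\cT_r$, this disk
contains none of the punctures of $\cC_{r,i}$.
\item A connected subcurve $Z\subset\cC_r$ which contains $\cC_{r,P}$, but not $\cC_{r,i}$,
is disjoint from $\sigma_r(\Delta_i(R))$.
\end{enumerate}
\end{lmm}

{\it Proof:}
By~\ref{G2}, the circles contracted by $\sigma_r$ miss $\partial\Delta_i(R)$. Those inside
$\Delta_i(R)$ bound disks in it. Hence $\sigma_r(\Delta_i(R))$ consists of a disk in
$\cC_{r,i}$ with trees of spheres attached at interior points. It is joined to the rest of
$\cC_r$ only along the boundary of this disk.

Every node on the disk therefore separates a tree of spheres from $\cC_{r,i}$. A puncture
of $\cC_{r,i}$ does not do so: in case~(a) it does not disconnect $\cC_r$, and in case~(b)
the curve on its other side contains $\cC_{r,P}$. This proves~(1). A subcurve $Z$ as
in~(2) misses the boundary of the disk. If it met $\sigma_r(\Delta_i(R))$, it would lie in
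one of the trees, which is impossible because it contains $\cC_{r,P}$.\done

\subsection{Cutting Off the Bubbles}

Fix a smooth function $\beta\colon\R\lra[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on
$[2,\infty)$. For $R\ge R_0$, let
$$\cA_i=\{R\le|z|\le2R\}\subset\cC_i^*.$$
Define $\beta_R\colon\Sigma\lra[0,1]$ to be $0$ on each $\Delta_i(R)$, $\beta(|z|/R)$ on
each $\cA_i$, and $1$ on $\Sigma(2R)$. For $r$ large, the circles contracted by $\sigma_r$
miss the annuli $\cA_i$, so $\beta_R$ descends to $\cC_r$. By~\eqref{inB_e}, we can define
$$f_r\colon\cC_r\lra B,\qquad
f_r=\begin{cases}\beta_R\,u_r&\hbox{on }\sigma_r(\Sigma(R));\\ 0&\hbox{elsewhere}.\end{cases}$$
This map is continuous on $\cC_r$ and of class $C^1$ on its normalization. It is
$J_r$-holomorphic outside the annuli $\sigma_r(\cA_i)$, and in particular near all nodes.

\begin{lmm}
\label{sum_lmm}
Let $R\ge R_0$. For $r$ large,
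$$\sum_{T\in\cT_r}\Res_Tf_r=0\qquad\hbox{and}\qquad
\chi_r\equiv\{i\in\chi\colon\cC_{r,i}\in\cT_r\}\neq\emptyset.$$
\end{lmm}

{\it Proof:}
(1) In case~(a), the sum is zero by definition for a torus and telescopes for a cycle of
cylinders. In case~(b), the contracted subcurve $\cC_r^0$ contains none of the components
$\cC_{r,i}$. By Lemma~\ref{top_lmm}(2), it misses the closed sets
$\sigma_r(\Delta_i(2R))$, so $f_r=u_r$ near $\cC_r^0$. All punctures lie on $\cC_r^0$, and
the sum vanishes by~\eqref{rel_e}.

(2) Let $Z$ be the union of the components in $\cT_r$, together with $\cC_r^0$ in
case~(b). This subcurve is connected and contains $\cC_{r,P}$, and $u_r|_Z$ is
nonconstant. If $\chi_r$ were empty, $Z$ would contain none of the components $\cC_{r,i}$.
Then $u_r(Z)\subset B$ by Lemma~\ref{top_lmm}(2) and~\eqref{inB_e}. Since $\omega$ is exact
on $B$ and tames $J_r$, the map $u_r|_Z$ would be constant.\done

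After passing to a subsequence, we assume that $\chi_r$ is a fixed nonempty set
$\chi'\subset\chi$.

\subsection{The Scales of the Bubbles}

Let $i\in\chi'$ and let $T$ be the flat surface corresponding to $\cC_{r,i}$. By
Lemma~\ref{top_lmm}(1), the disk $\Delta_{r,i}(R)$ lies in $T=\C/\Lambda$ and so lifts
to~$\C$. In other words, $\zeta$ has a single-valued injective branch on it. Using the
points $0,1\in\cC_i^*$, we define
$$\lambda_{r,i}=\zeta(\sigma_r(1))-\zeta(\sigma_r(0))\in\C^*,\qquad
w=\frac{\zeta-\zeta(\sigma_r(0))}{\lambda_{r,i}},\qquad h_{r,i}=w\circ\sigma_r.$$
These do not depend on the branch. They do not depend on $R$ either, since the disks
$\Delta_{r,i}(R)$ are nested. The function $h_{r,i}$ is thus defined on any given compact
subset of $\cC_i^*$ for $r$ large.

\begin{lmm}
\label{scale_lmm}
For every $i\in\chi'$, $h_{r,i}(z)\lra z$ in $C^1$ on compact subsets of $\cC_i^*$.
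\end{lmm}

{\it Proof:}
The maps $h_{r,i}$ are injective, are holomorphic with respect to $\sigma_r^*j_r$, and fix
$0$ and~$1$. Apply~\ref{QC} on an exhaustion of $\cC_i^*$ by precompact connected open
sets. Every subsequence then has a further subsequence converging, in $C^1$ on compact
sets, to an injective holomorphic function $h\colon\cC_i^*\lra\C$. Such a function has no
essential singularities, so it extends to a M\"obius transformation. It fixes $0$ and $1$,
and its pole is one of the nodes of~$\cC_i$.

The restriction of $h_{r,i}$ to $\{|z|=1\}$ is the positively oriented boundary of the
disk $w(\Delta_{r,i}(1))$, which contains $0$ in its interior. It thus winds once
around~$0$, and so does the restriction of~$h$. By the argument principle, $h$ has no pole
in $\{|z|<1\}$. Hence the pole is $\infty$, and $h(z)=z$.\done

Let $\mu_r=\max_{i\in\chi'}|\lambda_{r,i}|$. After passing to a subsequence, we assume that
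\begin{equation}\label{c_e}
\lambda_{r,i}/\mu_r\lra c_i\in\C\quad\forall~i\in\chi',
\qquad\hbox{so that}\qquad\max_{i\in\chi'}|c_i|=1.
\end{equation}
The numbers $c_i$ are independent of $R$.

\subsection{The Linear Relation}

We now show that $\sum_{i\in\chi'}c_i\cD_i=0$. All sums over $i$ below run over~$\chi'$.

(1) Fix $R\ge R_0$ and take $r$ large. Apply Proposition~\ref{res_prp} to $f_r$ on each
$T\in\cT_r$ and add the results. By Lemma~\ref{sum_lmm},
\begin{equation}\label{step1_e}
\bigg|\sum_{T\in\cT_r}\int_T\dbar_{J_r}f_r\bigg|
\le CL\sum_{T\in\cT_r}\|\dbar_{J_r}f_r\|_{L^{4/3}(T)}^2.
\end{equation}
Only the annuli $\sigma_r(\cA_i)$ with $i\in\chi'$ contribute to either side. Let
$F_{r,i}\colon h_{r,i}(\cA_i)\lra B$ be the restriction of $f_r$ to such an annulus,
written in the coordinate~$w$. By~\eqref{chain_e},
$$\dbar_{J_r}f_r=|\lambda_{r,i}|^{-2}\,\lambda_{r,i}\cdot_{J_r}\dbar_{J_r}F_{r,i}.$$
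The area element of $\zeta$ is $|\lambda_{r,i}|^2$ times that of $w$, and
$|\lambda\cdot_{J_r}\xi|\le2|\lambda||\xi|$ by~\eqref{J_e}. The $L^{4/3}$-norm of
$\dbar_{J_r}f_r$ on this annulus is therefore at most
$2|\lambda_{r,i}|^{1/2}\|\dbar_{J_r}F_{r,i}\|_{4/3}$. Thus, \eqref{step1_e} gives
\begin{equation}\label{step2_e}
\bigg|\sum_i\int_{h_{r,i}(\cA_i)}\lambda_{r,i}\cdot_{J_r}\dbar_{J_r}F_{r,i}\bigg|
\le4CL\,\mu_r\bigg(\sum_i\|\dbar_{J_r}F_{r,i}\|_{4/3}\bigg)^2.
\end{equation}

(2) We next let $r\lra\infty$ with $R$ fixed. Define
$$F_i\colon\cA_i\lra B,\qquad F_i(z)=\beta(|z|/R)\,u(z).$$
By~\ref{G1} and~\ref{G2}, the maps $F_{r,i}\circ h_{r,i}=f_r\circ\sigma_r$ converge to
$F_i$ uniformly and in $L^{4/3}_1$ on~$\cA_i$. By Lemma~\ref{scale_lmm}, $dh_{r,i}$
converges uniformly to the identity on~$\cA_i$. Hence
$(\dbar_{J_r}F_{r,i})\circ h_{r,i}\lra\dbar_JF_i$ in $L^{4/3}(\cA_i)$.
Dividing~\eqref{step2_e} by $\mu_r$ and changing variables by $h_{r,i}$, we obtain in the
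limit
\begin{equation}\label{step3_e}
\bigg|\sum_i\int_{\cA_i}c_i\cdot_J\dbar_JF_i\bigg|
\le4CL\bigg(\sum_i\|\dbar_JF_i\|_{4/3}\bigg)^2.
\end{equation}
This holds for every $R\ge R_0$.

(3) Finally, we let $R\lra\infty$. The annulus $\cA_i$ has area $3\pi R^2$, and on it
$$|F_i|=O(R^{-1}),\qquad|dF_i|=O(R^{-2}),\qquad|J(F_i)-\I|=O(R^{-1}).$$
Thus $\|\dbar_JF_i\|_{4/3}=O(R^{-1/2})$, and the right-hand side of~\eqref{step3_e} is
$O(R^{-1})$. Replacing $J(F_i)$ by $\I$ changes the left-hand side by $O(R^{-1})$.
The map $F_i$ vanishes on the inner boundary of $\cA_i$ and equals $u$ on the outer one.
By the divergence theorem, as in~\eqref{div_e}, and by~\eqref{taylor_e},
$$\int_{\cA_i}\dbar F_i
=\int_0^{2\pi}2Re^{\I\theta}\,u|_{\cC_i}(2Re^{\I\theta})\,d\theta\lra2\pi\cD_i.$$
It follows that
$$\sum_{i\in\chi'}c_i\cD_i=0.$$
By~\eqref{c_e}, this relation is nontrivial. Hence $[\cC,u]\in\ov\M^0_{1,k}(X,A;J)$, and
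Theorem~\ref{comp_thm} is proved.\done

{\it Remark:}
The scales $\lambda_{r,i}$ take the place of the products of gluing parameters
$\rho_i(\upsilon)$ in~\cite{Z2}. The contracted spheres between $\cC_P$ and the
first-level effective bubbles never have to be examined, because $\dbar_{J_r}f_r$ vanishes
on the corresponding part of $\cC_r$.

\end{document}
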